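\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\ma}{\mathrm a}
\newcommand{\mn}{\mathrm n}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}_2}
\newcommand{\vol}{\operatorname{vol}}
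\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\title[Higher moments of Poincar\'e series]{Twisted correlations of the divisor function via higher moments of $\SL(\R)$ Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We count solutions to a determinant equation twisted by a periodic weight, with an error term controlled by the $2k$-fold correlations of the weight. The case $k=1$ contains a theorem of Grimmelt and Merikoski and its later refinement. Larger $k$ reach levels at which those results are trivial even under Selberg's eigenvalue conjecture. As an application we obtain a power saving in $\sum_{n\le X}d(n)d(n+h)t(n)$ for all non-exceptional trace functions $t$ to square-free moduli $q\le X^{1-\eps}$. The limit of the earlier method is $q=X^{1/2}$.
\end{abstract}
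\maketitle
\tableofcontents

\section{Introduction}
Many questions in analytic number theory lead to the equation $ad-bc=h$ with a periodic weight on the variables. They are traditionally treated with the bounds of Deshouillers and Iwaniec \cite{DI} for sums of Kloosterman sums. Grimmelt and Merikoski \cite{GM1,GM2} gained uniformity in the period by working directly with Poincar\'e series, which lets the error term see the pair correlations of the weight. We show that correlations of higher order give much more.

Write $G=\SL(\R)$, $\Lambda=\SL(\Z)$ and
\[
\Gamma_2(q_1,q_2)=\left\{\sm{a&b\\c&d}\in\Lambda:\ q_1\mid b,\ q_2\mid c\right\}.
\]
As an example, let $t$ have period $q$ and modulus one. The weight $t(ad)$ is left invariant under $\Gamma_2(q,q)$, a group of index about $q^2$. For the roughly $X$ solutions of $ad-bc=1$ with entries of size $X^{1/2}$, the error terms in \cite{GM1,GM2} are at least $X^{1/2}q$. They become trivial once there are fewer solutions than orbits. We shall allow the number of solutions to be almost as small as the square root of the number of orbits.

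We need two definitions, of which the first is from \cite{GM1}.

\begin{definition}[Smooth weights]
The class $C^7_\delta(A,C,D)$ consists of the $f\in C^7(\R^3)$ supported on $|a|\in[A,2A]$, $|c|\in[C,2C]$, $|d|\in[D,2D]$ such that
$|\partial_a^i\partial_c^j\partial_d^lf|\le(\delta A)^{-i}(\delta C)^{-j}(\delta D)^{-l}$ for $i+j+l\le7$.
\end{definition}

\begin{definition}[Correlations]
Let $\M\subseteq G$ be a finite union of cosets $\Gamma\tau$, and let $\alpha:\M\to\C$ be left $\Gamma$-invariant and extended by zero to $G$. For $\mathbf g\in G^{2k}$ put
\[
\cC_\alpha(\mathbf g)=\sum_{\tau\in\Gamma\backslash\M}\ \prod_{i=1}^k\alpha(\tau g_i)\overline{\alpha(\tau g_{k+i})}.
\]
\end{definition}

Let $\|g\|$ be the operator norm, let $\ma[y]=\operatorname{diag}(y^{1/2},y^{-1/2})$, and let $\theta=7/64$ be the exponent of Kim and Sarnak \cite{KS}. Our main result follows. A variant for general determinants is given in Theorem \ref{thm:tech}.

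\begin{theorem}\label{thm:main}
Let $\Gamma=\Gamma_2(q_1,q_2)$ and let $\M,\alpha$ be as above. Let $0<\delta\le1$, $AD>\delta$, $f\in C^7_\delta(A,C,D)$ and $F\sm{a&b\\c&d}=f(a,c,d)$. Put
\[
\rho=\frac A{Cq_1},\qquad\sigma=\frac C{Aq_2},\qquad Q=q_1q_2(1+\rho+\sigma).
\]
Then for every integer $k\ge1$ and every $1\le Y\le\max\{1,AD\}$,
\begin{multline*}
\sum_{g\in\M}\alpha(g)F(g)-\frac1{\vol(\Gamma\backslash G)}\sum_{\tau\in\Gamma\backslash\M}\alpha(\tau)\int_GF(g)\dd g\\
\ll_\eps\delta^{-O(1)}(AD)^\eps\Big(\frac{AD}Y\Big)^{1-\frac1{2k}}\big(\K_k(Y)\,\mathcal R(Y)\big)^{\frac1{2k}},
\end{multline*}
where
\begin{align*}
\K_k(Y)&=\sum_{\substack{\mathbf g\in(\M^{-1}\M)^{2k}\\ g_1=I}}|\cC_\alpha(\mathbf g)|\,\vol\Big\{u\in G:\ \max_i\|ug_i\ma[D/C]\|^2\le2Y\Big\},\\
\mathcal R(Y)&=\rho+(1+\sigma)\Big(1+\frac{AD}{QY}\Big)^{2\theta}.
\end{align*}
\end{theorem}

Take first $k=Y=1$. The volume is then bounded, and it vanishes unless the entries of $g_2$ satisfy $|a|+|b|C/D+|c|D/C+|d|\le6$. Hence $\K_1(1)\ll\K$, where $\sqrt{AD\,\K\,\mathcal R}$ is the error term of \cite[Theorem 1.1]{GM1}. That theorem and its refinement \cite[Corollary 1.2]{GM2} have, respectively,
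\[
\mathcal R=\rho+\big(1+(AD\sigma)^{2\theta}\big)\big(1+\sigma^{1-2\theta}\big)\quad\text{and}\quad\mathcal R=(1+\rho+\sigma)\Big(1+\frac{AD}Q\Big)^{2\theta}.
\]
As $Q\ge\max\{1,1/\sigma\}$, both are $\gg\delta\,\mathcal R(1)$. So Theorem \ref{thm:main} contains both results.

To see what larger $k$ can give, let $\M=\Lambda$, $A=C=D$, $|\alpha|=1$ and $AD\le N=q_1q_2$. The bound with $k=1$ is then trivial. If $\cC_\alpha$ has square-root cancellation except when the $g_i$ pair off, then $\K_k(Y)$ is at most about $NY^k+N^{1/2}Y^{2k}$. With $Y=N^{1/2k}$ the error term becomes
\[
(AD)^{1-\frac1{2k}}N^{\frac{k+1}{4k^2}},
\]
which for large $k$ is non-trivial when $AD>N^{1/2+\eps}$. Our main application reaches this threshold unconditionally.

\subsection{Applications}
The correlations can be estimated when the weight is algebraic.

\begin{definition}[Trace functions]
Let $\cF$ be a lisse $\ell$-adic sheaf on a dense open set $U\subseteq\mathbb A^1_{\FF_p}$, geometrically irreducible and pure of weight $0$. Its Frobenius trace, extended by zero to $\FF_p$, is a \emph{trace function} modulo $p$. The \emph{conductor} is the sum of the rank, the number of geometric points of $\mathbb P^1\setminus U$ and the Swan conductors. We call $\cF$ \emph{exceptional} if it has rank one and, on $\mathbb A^1$, is tame with at most one ramified point. For square-free $q$, a \emph{non-exceptional trace function} modulo $q$ of conductor at most $\mathbf c$ is a product over $p\mid q$ of such functions modulo $p$.
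\end{definition}

For $p>\mathbf c$ the exceptional functions are, on $U$, the multiples of $\chi(n-n_0)e(P(n)/p)$ with $\chi$ a Dirichlet character and $P$ a polynomial.

\begin{theorem}[Divisor correlations with an algebraic weight]\label{thm:div}
Let $q$ be square-free and let $t$ be a non-exceptional trace function modulo $q$ of conductor at most $\mathbf c$. Let $0<\eta\le1$, $X\ge q^{1+\eta}$, $1\le h\le Xq^{-\eta}$ and $\gcd(h,q)=1$. Then
\[
\sum_{n\le X}d(n)d(n+h)t(n)\ll_{\mathbf c,\eta,\eps}X^{1+\eps}q^{-\eta^2/10^{11}}.
\]
\end{theorem}

Thus there is cancellation as soon as the sum covers $q^\eta$ periods. For bounded $t$, \cite[Theorem 1.2]{GM1} has the error term $X^{1/2+\eps}q\,(h^\theta+(X/q)^\theta)$. This requires $q<X^{25/57}$, and $q<X^{1/2}$ even if $\theta=0$. We have not optimised the constant $10^{11}$.

\begin{corollary}
Let $\gcd(a,q)=1$, let $b\in\Z$, fix $r\ge2$, and let $\chi$ be a primitive character modulo $q$. The bound of Theorem \ref{thm:div} holds for $t(n)=\chi(n^2+1)$, and for the functions supported on $\gcd(n,q)=1$ given by
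\[
e\Big(\frac{a\overline n+bn}q\Big)\qquad\text{and}\qquad q^{-\frac{r-1}2}\sum_{x_1\cdots x_r\equiv an\ (q)}e\Big(\frac{x_1+\dots+x_r}q\Big).
\]
\end{corollary}

This is immediate from the Chinese remainder theorem. In a shorter range Theorem \ref{thm:main} gives a much larger saving.

\begin{proposition}\label{prop:explicit}
Let $q$ be prime and let $t$ be a trace function modulo $q$ of conductor at most $\mathbf c$, whose sheaf is ramified at a point of $\mathbb A^1\setminus\{0,1\}$. For $q\le X\le q^2$, $f\in C^7_\delta(\sqrt X,\sqrt X,\sqrt X)$ and $k\ge1$,
\[
\sum_{ad-bc=1}f(a,c,d)\,t(ad)\ll_{\mathbf c,k,\eps}\delta^{-O(1)}X^{1-\frac1{2k}+\eps}q^{\frac{3k+1}{4k^2}}.
\]
\end{proposition}

An example is $t(ad)=\chi(ad+bc)$. For $k=1$ we recover $X^{1/2}q$, while $k=2$ gives $X^{3/4}q^{7/16}$.

\subsection{Proof sketch of Theorem \ref{thm:main}}
We write $F$ as an average of convolutions $F_1*F_0*F_2$, where $F_2$ lives on a ball of volume about $Y$. The error term becomes $\int_{\Gamma\backslash G}\Delta\Psi$. Here $\Delta$ is the Poincar\'e series of $F_1*F_0$ minus its mean, and $\Psi(g)$ is a sum of $O(Y)$ values of $\alpha$ near $g$ when $\M=\Lambda$ and $C=D$. If there are fewer solutions than orbits, then $\Delta$ is concentrated on a small part of $\Gamma\backslash G$, and Cauchy--Schwarz is wasteful. We use H\"older's inequality instead, and $\int|\Psi|^{2k}$ unfolds to $\K_k(Y)$.

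\subsection{Sketch of applications}
For $\alpha=t(ad)$ and $q$ prime, the orbits are the points of a quadric surface over $\FF_q$, and $\cC_\alpha$ is a two-dimensional exponential sum. We show that it is $O(q)$ outside a subvariety of codimension at least $k/2$. We then show that tuples of small matrices seldom lie on such a subvariety. This handles $C\approx D$. If $D/C$ is large we use the shifts $d\mapsto d+jc$ in place of the ball.

\subsection{Comparison to the literature}
The splitting into three scales and the divisor-bound estimate for the mean square of a Poincar\'e series come from \cite{GM2}. The improvement in that paper, like the exceptional large sieve inequalities in \cite{Pa,BP}, concerns the dependence on $\theta$.

Taking high moments of short shifted sums is the method of Burgess \cite{Bu}. The factorisation of sets of matrices to create bilinear forms is familiar from the work of Bourgain and Kontorovich \cite{BK}. We deduce stratifications from moments, an idea of Xu \cite{Xu} that was made general by Fouvry, Kowalski, Michel and Sawin \cite{FKMS}. For unipotent shifts and non-solvable monodromy, Proposition \ref{prop:strat} is essentially in \cite{FKMS}. Lemma \ref{lem:crit}(b) is a version of the Goursat--Kolchin--Ribet criterion \cite[\S1.8]{Ka}. Section \ref{sec:escape} is an escape from subvarieties argument in the spirit of \cite{LP,BGS}.

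\subsection{Further developments}
For prime $q$ one expects Theorem \ref{thm:div} to hold, with some power saving, for every bounded $t$ of mean zero. We do not prove this, and for arbitrary $t$ we claim nothing beyond $q=X^{1/2}$. The first missing ingredient is a power saving in the fourfold correlations of $t(ad)$ for a general function $t$. We also leave aside the exceptional trace functions, and the shifts $h\asymp X$ that are allowed in \cite{GM1}.

\subsection{Notations and structure of the paper}
We write $e(x)=e^{2\pi ix}$ and $\mn[x]=\sm{1&x\\0&1}$. The Haar measure is $\mathrm dg=\mathrm da\dd c\dd d/|c|$, and $F_1*F_2(g)=\int_GF_1(u)F_2(u^{-1}g)\dd u$. The value of $\eps>0$ may change from line to line.

Sections \ref{sec:geom} and \ref{sec:mean} prepare for the proof of Theorem \ref{thm:main} in Section \ref{sec:main}, and Section \ref{sec:tech} treats general determinants. Sections \ref{sec:trace} and \ref{sec:escape} estimate the correlations. The applications are proved in Section \ref{sec:appl}.

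\section{Geometry of $G=\SL(\R)$}\label{sec:geom}
\subsection{Balls}
For $X\ge1$ let $\B(X)=\{g:\|g\|^2\le X\}$. Since $\log\|g\|^2$ is the hyperbolic distance from $i$ to $gi$, we have $\B(X)^{-1}=\B(X)$, $\B(X_1X_2)=\B(X_1)\B(X_2)$ and $\vol\B(X)\ll X$. Surrounding the points of $\Lambda$ by disjoint translates of a small neighbourhood of $I$ gives, uniformly in $g$,
\begin{equation}\label{eq:count}
\#(\Lambda\cap g\B(X))+\#(\Lambda\cap\B(X)g)\ll X.
\end{equation}
Let $\cD$ be a fundamental domain for $\Lambda\backslash G$ lying over the standard one in the upper half-plane. For $H\ge1$ let $\cD_H$ be the part with $\operatorname{Im}(gi)\le H$. Then $\vol(\cD\setminus\cD_H)\ll1/H$, and each $g\in\cD_H$ lies in $\ma[y]\B(O(1))$ for some $1\ll y\le H$.

\begin{lemma}\label{lem:balls}
The set $\B(X)\cap u\B(X)$ has volume $O(X/\|u\|)$, and it is empty unless $\|u\|\le X$.
\end{lemma}
\begin{proof}
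The second claim is clear. Suppose that $z$ has distances $r_1,r_2\le\log X$ from $i$ and $ui$, and distance $r$ from their midpoint. The median formula $\cosh r_1+\cosh r_2=2\cosh(\log\|u\|)\cosh r$ gives $\cosh r\ll X/\|u\|$. A disc of radius $r$ has area at most $2\pi\cosh r$.
\end{proof}

\subsection{Factorising the smooth weight}
For $c\ne0$ let $[x,c,x']$ be the element of $G$ with lower left entry $c$ and with $a=cx$, $d=cx'$. If $s=x_1'+x_2\ne0$, then
\begin{equation}\label{eq:mult}
[x_1,c_1,x_1'][x_2,c_2,x_2']=\Big[x_1-\frac1{c_1^2s},\ c_1c_2s,\ x_2'-\frac1{c_2^2s}\Big].
\end{equation}

\begin{lemma}\label{lem:factor}
Let $F$ be as in Theorem \ref{thm:main} and let $AD=X_1X_0X_2$ with all $X_i\ge1$. Then $F$ is a sum of $O(1)$ integrals
\[
\delta^{-7}\int_{\R^6}F_1*F_0*F_2\,\frac{\mathrm d\xi}{(1+|\xi|)^7}.
\]
The functions $F_1,F_0,F_2$ depend on $\xi$, satisfy $F_1,F_0\ll1$ and $|F_2|\le1$, and are supported respectively on
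\[
\ma[A/C]\B(O(X_1)),\qquad\B(O(X_0)),\qquad\B(2X_2)\ma[C/D].
\]
Moreover, for an absolute constant $c_0\ge1$ and some function $\Phi_\xi$,
\begin{equation}\label{eq:shape}
F_1(\ma[A/C][x,c,x'])=e(\xi_1x)\mathbf 1_{|x|\le c_0}\Phi_\xi(c,x').
\end{equation}
If $\delta<AD<1$, the same holds with $X_1=X_2=1$, $X_0=1/\delta$ and with $\delta^{-14}$ in place of $\delta^{-7}$.
\end{lemma}
\begin{proof}
Let $X=AD\ge1$. We call $(x,u,x')$, where $u=c/\sqrt X$, the coordinates of $[x,c,x']$ at scale $X$. By a box we mean a set $|x|,|x'|,|u|^{\pm1}\le c_0$ with $c_0\ll1$. It is contained in $\B(O(X))$. It suffices to factorise $\tilde F(g)=F(\ma[A/C]\,g\,\ma[C/D])$. At scale $X$ this function equals $f(Axu,Cu,Dx'u)$, so it is supported on a box and has $C^7$ norm $O(\delta^{-7})$.

Fix a smooth $\psi$ supported on $[1,2]$ with integral $1$. Give $g_1$ and $g_2$ coordinates at scales $X_1$ and $X/X_1$, and put
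\[
\Theta(g_1,g_2)=\tilde F(g_1g_2)\,\psi(u_1)\,\psi(u_1x_1')\,\psi\big(1/(u_1^2s)\big).
\]
If $g_1g_2=g=[x,c,x']$, then $1/(u_1^2s)=X_1(x_1-x)$. Since $\mathrm dg_1=\mathrm dx_1\dd c_1\dd d_1$, it follows that $\int\Theta(g_1,g_1^{-1}g)\dd g_1=\tilde F(g)$. On the support of $\Theta$ we have $u_1,x_1',s\asymp1$. By \eqref{eq:mult}, $\Theta$ is therefore supported on a product of two boxes and has $C^7$ norm $O(\delta^{-7})$ in the six coordinates.

Repeating this in the second variable gives a function $\Theta(g_1,g_0,g_2)$ with the same properties at scales $X_1,X_0,X_2$, whose integral over $g_1g_0g_2=g$ is $\tilde F(g)$. Its Fourier transform in the six coordinates of $g_1,g_2$ is $O(\delta^{-7}(1+|\xi|)^{-7})$. We apply Fourier inversion and multiply by the indicator functions of the two outer boxes. This gives the decomposition, except that the last factor is supported on $\B(O(X_2))$. That ball is covered by $O(1)$ sets $v\B(2X_2)$ with $\|v\|\ll1$. We cut the last factor accordingly and absorb $v$ into $F_0$.

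If $\delta<X<1$, take $\Theta=\tilde F(g_1g_0g_2)\varphi(g_1)\varphi(g_2)$, where $\varphi$ is a fixed smooth function of integral $1$ supported on a box at scale $1$. Then $\|g_0\|^2\ll1/\delta$ on the support, and each derivative in $g_1,g_2$ costs $O(\delta^{-2})$.
\end{proof}

\section{Mean values of Poincar\'e series}\label{sec:mean}
\subsection{The spectral gap}
Let $\Gamma$ be any congruence subgroup, and let $L^2_0$ be the space of functions of mean zero in $L^2(\Gamma\backslash G)$. For unit vectors $v,v'\in L_0^2$, each of a single $\mathrm{SO}(2)$-type, we have
\begin{equation}\label{eq:decay}
\langle v(\cdot\,u),v'\rangle\ll_\eps\|u\|^{-1+2\theta+\eps}
\end{equation}
uniformly in $\Gamma$ and in the types. This follows from \cite{KS} together with \cite{CHH} and \cite[Theorem 2.1]{Sh}. The orthogonal complement of the cusp forms in $L^2_0$ is tempered, and there \eqref{eq:decay} holds with $\theta=0$.

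\begin{lemma}\label{lem:gap}
If $|F_0|\le\mathbf 1_{\B(X)}$, then the operator $v\mapsto v*F_0$ has norm $O(X^{1/2+\theta+\eps})$ on $L^2_0$. On the complement of the cusp forms in $L_0^2$ the norm is $O(X^{1/2+\eps})$.
\end{lemma}
\begin{proof}
Write $u=k_1\ma[y]k_2$ with $k_i\in\mathrm{SO}(2)$. For fixed $y$, expand $F_0$ in a Fourier series in $(k_1,k_2)$. The coefficients have $\ell^2$ norm at most $1$. Decomposing unit vectors $v,v'$ into types, and using \eqref{eq:decay} and Cauchy--Schwarz, we get $\langle v*F_0,v'\rangle\ll\int_{\B(X)}\|u\|^{-1+2\theta+\eps}\dd u\ll X^{1/2+\theta+\eps}$.
\end{proof}

Let $\gamma\in\Lambda$ and let $\Omega$ be a fixed small neighbourhood of $I$. Take $F_0=\mathbf 1_{\B(4X)}$, and let $v,v'$ be the indicator functions of $\Gamma\gamma^{-1}\Omega$ and $\Gamma\Omega$. Separating their means, we obtain
\begin{equation}\label{eq:coset}
\#(\gamma\Gamma\cap\B(X))\ll\langle v*F_0,v'\rangle\ll\frac X{[\Lambda:\Gamma]}+X^{3/4}.
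\end{equation}

\subsection{First and second moments}
Now let $\Gamma=\Gamma_2(q_1,q_2)$, and let $h\ge1$ be coprime to $q_1q_2$. Let $\cH_h$ be the set of integer matrices of determinant $h$ with $q_1\mid b$ and $q_2\mid c$. These divisibility conditions are preserved by products and adjugates. Hence
\begin{equation}\label{eq:inj}
\gamma\in\Lambda,\quad M,M\gamma\in\cH_h\quad\Longrightarrow\quad\gamma\in\Gamma.
\end{equation}

\begin{lemma}\label{lem:L2}
Let $R>0$, $X\ge1$, $N=hX$ and $P^+(g)=\#\{M\in\cH_h:h^{-1/2}Mg\in\ma[R]\B(X)\}$. Then, with norms taken on $\Gamma\backslash G$,
\[
\|P^+\|_1\ll N^{1+\eps},\qquad\|P^+\|_2^2\ll N^{1+\eps}\Big(1+\frac R{q_1}+\frac1{Rq_2}+\frac N{q_1q_2}\Big).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:inj}, the coset $M\Gamma$ is determined by the lattice $M\Z^2$ of index $h$. So $\#(\cH_h/\Gamma)\ll h^{1+\eps}$, and unfolding gives the first bound. By unfolding and Lemma \ref{lem:balls},
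\[
\|P^+\|_2^2\ll\sum_{M\in\cH_h/\Gamma}\ \sum_{M'\in\cH_h}\frac X{\|u\|}\mathbf 1_{\|u\|\le X},\qquad u=\ma[R]^{-1}M'M^{-1}\ma[R].
\]
Let $W=M'\operatorname{adj}(M)$, and let $r\mid h$ be the greatest common divisor of its entries. The lattice $M\Z^2$ contains $\operatorname{adj}(W)\Z^2$. Given $W$, the number of choices for $M\Gamma$ is thus at most the number of subgroups of $\Z/r\Z\times\Z/(h^2/r)\Z$, which is $O(rh^\eps)$.

Write $m=h/r$ and $W/r=\sm{a&b\\c&d}\in\cH_{m^2}$. If $\|u\|\le V$, then $|a|,|d|,|b|/R,|c|R\le mV$. When $abcd\ne0$ we choose the multiple $bc$ of $q_1q_2$ and use the divisor bound, getting $O(N^\eps m^2V^2/(q_1q_2))$ matrices. The case $ad=0$ forces $q_1q_2=1$ and satisfies the same bound. The case $bc=0$ gives $O(N^\eps(1+mVR/q_1+mV/(Rq_2)))$ matrices. Multiply by $rX/V$, and sum over $r\mid h$ and dyadic $1\le V\le2X$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
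Suppose that $AD\ge1$. Apply Lemma \ref{lem:factor} with $X_2=Y$ and $X_1=\min\{Q,AD/Y\}$, so that $X_0\le1+AD/(QY)$. Fix $\xi$ and put
\[
P(g)=\sum_{\gamma\in\Gamma}F_1(\gamma g),\qquad\Psi(g)=\sum_{v\in\M}\alpha(v)F_2(g^{-1}v).
\]
Unfolding gives
\begin{equation}\label{eq:unfold}
\sum_{g\in\M}\alpha(g)(F_1*F_0*F_2)(g)=\int_{\Gamma\backslash G}(P*F_0)\Psi\dd g.
\end{equation}
The mean of $P*F_0$ contributes the main term for $F_1*F_0*F_2$. Let $\Delta$ be $P*F_0$ minus its mean. By H\"older's inequality the error is at most
\begin{equation}\label{eq:holder}
\|\Delta\|_1^{1-1/k}\,\|\Delta\|_2^{1/k}\,\|\Psi\|_{2k}.
\end{equation}

Expand $|\Psi|^{2k}$ as a sum over $v_1,\dots,v_{2k}\in\M$. Put $g_i=v_1^{-1}v_i$ and $u=g^{-1}v_1$, and unfold the sum over $v_1$. This gives
\[
\|\Psi\|_{2k}^{2k}=\sum_{\mathbf g:\,g_1=I}\cC_\alpha(\mathbf g)\int_G\prod_{i=1}^kF_2(ug_i)\overline{F_2(ug_{k+i})}\dd u\le\K_k(Y).
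\]
Clearly $\|\Delta\|_1\ll X_1X_0$. We claim that
\begin{equation}\label{eq:Delta}
\|\Delta\|_2^2\ll(1+|\xi|)(X_1X_0)^{1+\eps}\,\mathcal R(Y).
\end{equation}
Lemma \ref{lem:L2} with $h=1$ and $R=A/C$ gives a majorant $P\ll P^+$ with $\|P^+\|_2^2\ll X_1^{1+\eps}(1+\rho+\sigma)$, because $X_1\le Q$. If $\rho\le1$, then \eqref{eq:Delta} follows from Lemma \ref{lem:gap}.

Let $\rho>1$, so that $\sigma<1$. Left multiplication by $\mn[q_1j]\in\Gamma$ shifts $x$ in \eqref{eq:shape} by $j/\rho$. We have
\[
\sum_{j:\,|x+j/\rho|\le c_0}e(\xi_1(x+j/\rho))=\rho\int_{-c_0}^{c_0}e(\xi_1z)\dd z+O(\min\{\rho,1+|\xi|\}),
\]
and the sum has $\asymp\rho$ terms. Hence $P=P'+P''$ with
\[
P'\ll P^+,\qquad P''\ll\big((1+|\xi|)/\rho\big)^{1/2}P^+,
\]
where $P'$ is an incomplete Eisenstein series and so is orthogonal to the cusp forms. Applying the second bound of Lemma \ref{lem:gap} to $P'$ and the first to $P''$, after removing their means, gives \eqref{eq:Delta}.

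Therefore \eqref{eq:holder} is
\[
\ll(1+|\xi|)^{1/2}(AD/Y)^{1-\frac1{2k}+\eps}\big(\K_k(Y)\mathcal R(Y)\big)^{\frac1{2k}},
\]
and the integral over $\xi$ converges. If $AD<1$, then $Y=1$ and we argue in the same way from the last sentence of Lemma \ref{lem:factor}. \qed

\section{Determinant equations with a general determinant}\label{sec:tech}
For Theorem \ref{thm:div} we need to allow a large determinant and to cut off the cusps before applying H\"older's inequality. No main term will be needed.

Let $\alpha:\Lambda\to\C$ be left invariant under $\Gamma=\Gamma_2(q_1,q_2)$, and let $\gcd(h,q_1q_2)=1$. Every integer matrix $M$ of determinant $h$ can be written as $M'\tau$ with $M'\in\cH_h$ and $\tau\in\Lambda$: take $\tau\equiv\operatorname{diag}(\overline h,1)M$ modulo $q_1q_2$. The coset $\Gamma\tau$ is unique by \eqref{eq:inj}, and we define $\alpha(M)=\alpha(\tau)$.

\begin{theorem}\label{thm:tech}
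Let $f\in C^7_\delta(A,C,D)$ with $C\le\min\{A,D\}$. Let $Y,H\ge1$ and $X=AD\ge hY$, and put
\[
\K_k(Y,H)=\sup_{g\in\cD_H}\ \sum_{\beta_1,\dots,\beta_{2k}\in\Lambda\cap g\B(2Y)\ma[C/D]}|\cC_\alpha(\boldsymbol\beta)|.
\]
Then
\begin{multline*}
\sum_{\det M=h}\alpha(M)f(a,c,d)\ll\delta^{-7}X^{1+\eps}\bigg\{\Big(\frac YX+\frac Y{CDq_1}+\frac1{q_1q_2}\Big)^{\frac1{2k}}\frac{\K_k(Y,H)^{\frac1{2k}}}Y\\
+\|\alpha\|_\infty\frac D{CH^{1/2}}\Big(1+\frac Y{CD}\Big)^{\frac12}\bigg\}.
\end{multline*}
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:factor} to $f(a\sqrt h,c\sqrt h,d\sqrt h)$ with $X_1=X/(hY)$, $X_0=1$ and $X_2=Y$. Writing $M=M'\tau$ and unfolding as in \eqref{eq:unfold}, we are left to bound
\[
\int_{\cD}\sum_{\tau\in\Gamma\backslash\Lambda}P^+(\tau g)\,|\Psi(\tau g)|\dd g,\qquad\Psi(\tau g)=\sum_{\beta\in\Lambda}\alpha(\tau\beta)F_2(g^{-1}\beta).
\]
Here $P^+$ is as in Lemma \ref{lem:L2}, with $R=A/C$ and $N\asymp X/Y$. For $g\in\cD_H$ we have $\sum_\tau|\Psi(\tau g)|^{2k}\le\K_k(Y,H)$. So \eqref{eq:holder}, with $P^+$ in place of $\Delta$, gives the first term.

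For the other $g$ we use $\Psi\ll\|\alpha\|_\infty YD/C$, which follows from \eqref{eq:count}. The function $\sum_\tau P^+(\tau g)$ is the one in Lemma \ref{lem:L2} for $q_1=q_2=1$. By Cauchy--Schwarz its integral over $\cD\setminus\cD_H$ is $O(N^{1+\eps}(1+R/N)^{1/2}H^{-1/2})$. This gives the second term.
\end{proof}

\section{Correlations of trace functions}\label{sec:trace}
In this section $\cF$ is a sheaf as in Definition 3, of conductor at most $\mathbf c$, and $t$ is its trace function over any finite extension $\FF$ of $\FF_p$. Implied constants may depend on $\mathbf c$, $k$ and $n$, but not on $p$ or $\FF$. The degree of a closed set is the sum of the degrees of its geometric components. Besides the trace formula we use the following facts.

\begin{itemize}
\item (Deligne \cite{De}.) If $\mathcal G$ is mixed of integral weights $\le0$, then $R^if_!\mathcal G$ is mixed of integral weights $\le i$. On a smooth connected variety an irreducible lisse mixed sheaf is pure. A lisse pure sheaf is geometrically semisimple, and its geometric monodromy group has a semisimple Lie algebra.
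\item (Sawin, Forey, Fres\'an and Kowalski \cite[Theorems 6.8 and 6.23]{QST}.) Consider a complex built from $\cF$ and its dual by $O(1)$ tensor products, pullbacks and pushforwards $Rf_!$, where the varieties and maps are given by $O(1)$ polynomials of bounded degree. Its stalks and Betti numbers are $O(1)$. The underlying variety splits into $O(1)$ smooth strata, with closures of bounded degree, on which its cohomology sheaves are lisse.
\end{itemize}

\subsection{A quadric}
Let $\cS$ be the surface of $2\times2$ matrices of trace $1$ and determinant $0$. A point of $\cS$ is an idempotent, and is determined by its two eigenlines, the image and the kernel. Let $x_0=\operatorname{diag}(1,0)$, $x(\beta)=\beta x_0\beta^{-1}$ and $y(M)=M^{-1}x_0M$. If $M\beta=\sm{a&b\\c&d}$ has determinant $h$, then
\begin{equation}\label{eq:pairing}
ad=h\tr\big(x(\beta)y(M)\big).
\end{equation}
The points $x(\mn[j])$ form a line $\cS_1\subset\cS$.

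For $y\in\cS$ let $\phi_y(x)=\tr(xy)$. The fibre of $\phi_{x_0}$ over $s$ is given by $x_{11}=s$ and $x_{12}x_{21}=s(1-s)$. By conjugation we obtain the following.
\begin{enumerate}
\item[(G1)] On each of the lines $\{\operatorname{im}x=z\}$ and $\{\ker x=z\}$ the function $\phi_y$ is affine. It is constant if and only if $z$ is an eigenline of $y$.
\item[(G2)] The fibres of $\phi_y$ over $0$ and $1$ are reduced, and each consists of two such lines, one for each eigenline of $y$.
\item[(G3)] The other fibres are smooth conics. A function $\phi_{y'}$ is constant on one of them only if $y'$ has the same eigenlines as $y$.
\end{enumerate}

\subsection{Degenerate tuples}
Let $\cX$ be $\cS$ or $\cS_1$. Let $\mathbf y\in\cS(\FF)^n$ be such that each $\phi_l=\phi_{y_l}$ is non-constant on $\cX$. Let $\pi$ be the geometric fundamental group of $\cX\cap\bigcap_l\phi_l^{-1}(U)$. Fix a choice of signs, and let $V_l$ be the representation of $\pi$ given by $\phi_l^*\cF$ or by its dual, according to the sign. We write $t^\pm$ for $t$ or $\overline t$ accordingly. Since $\phi_l$ has a section, $V_l$ is irreducible and has the same monodromy group as $\cF$.

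We call $\mathbf y$ \emph{degenerate} if $\bigotimes_lV_l$ has a non-zero invariant vector. Otherwise the top compactly supported cohomology vanishes, and so
\begin{equation}\label{eq:weak}
T(\mathbf y):=\sum_{x\in\cX(\FF)}\prod_{l=1}^nt^\pm(\phi_l(x))\ll|\FF|^{\dim\cX-1/2}.
\end{equation}
Let $\mathfrak g\subseteq\operatorname{End}\cF$ be the Lie algebra of the geometric monodromy group. Its irreducible constituents as a sheaf are ideals of a semisimple Lie algebra, so they have rank at least $3$.

\begin{lemma}\label{lem:crit}
Let $\mathbf y$ be degenerate and let $l\le n$.
\begin{enumerate}
\item[(a)] Suppose that $\cF$ is ramified at $s\in\mathbb A^1$. Then each component of $\phi_l^{-1}(s)$ is mapped to a ramified point of $\cF$ by some $\phi_{l'}$ with $l'\ne l$.
\item[(b)] Suppose that $\mathfrak g\ne0$. Then $\phi_l^*\cA\cong\phi_{l'}^*\cA'$ for some $l'\ne l$ and some irreducible constituents $\cA,\cA'$ of $\mathfrak g$.
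\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $N$ be the normal subgroup generated by inertia along the component. As $\phi_l$ is generically smooth there, $N$ acts non-trivially on $V_l$, and so $V_l^N=0$. If the claim failed, $N$ would act trivially on all the other factors, and the tensor product would have no invariants.

(b) The Lie algebra $\mathfrak h$ of the monodromy group of $\bigoplus V_{l'}$ is a semisimple $\pi$-module that maps onto each $\phi_{l'}^*\mathfrak g$. Choose an irreducible submodule $\mathfrak a$ with non-zero image in $\phi_l^*\mathfrak g$. The vectors of $V_l$ killed by $\mathfrak a$ form a proper subrepresentation, which is zero. But $\mathfrak a$ kills the invariant vector of the tensor product. So $\mathfrak a$ acts non-trivially on another $V_{l'}$, and it embeds in $\phi_{l'}^*\mathfrak g$ as well.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $\cA$ be an irreducible constituent of $\mathfrak g$, and let $p$ be large. Only $O(1)$ affine maps $\gamma$ over $\overline\FF_p$ satisfy $\gamma^*\cA\cong\cA$.
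\end{lemma}
\begin{proof}
The rank and Swan conductors of $\cA$ are bounded. Let $\gamma\ne1$ be such a map, of order $m$. Let $U'$ be $\mathbb A^1$ without the ramified points of $\cA$ and the fixed point of $\gamma$, if any. As $\cA$ is irreducible and $\langle\gamma\rangle$ is cyclic, $\cA$ descends to a sheaf $\cA_0$ on $U'/\langle\gamma\rangle$.

If $p\nmid m$, the quotient map is tame, so $m$ divides the Euler characteristic $\chi_c(U',\cA)$. By the Grothendieck--Ogg--Shafarevich formula this number is bounded, and it vanishes only for a tame sheaf on $\mathbb G_m$. An irreducible sheaf of that kind has rank one. Hence $m\ll1$.

If $p\mid m$, then $\gamma$ is a translation. It permutes fewer than $p$ ramified points, so $U'=\mathbb A^1$. After rescaling, the quotient map is $z\mapsto z^p-z$. With $\mathcal L_\psi$ denoting the Artin--Schreier sheaf,
\[
H^1_c(\mathbb A^1,\cA)=\bigoplus_{b\in\FF_p}H^1_c(\mathbb A^1,\cA_0\otimes\mathcal L_{\psi(bz)}).
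\]
The summands are stalks of the Fourier transform of $\cA_0$. This is a non-zero middle extension sheaf with at most $\operatorname{rank}\cA$ singularities in $\mathbb A^1$ \cite[\S\S7.3--7.4]{Ka}. So the left side has dimension at least $p-O(1)$, which is impossible for large $p$.

Thus the maps $\gamma$ form a group of bounded exponent that embeds in $\overline\FF_p^\times$.
\end{proof}

\begin{lemma}\label{lem:degen}
If $\cF$ is not exceptional and $p$ is large, then \eqref{eq:weak} holds for all but $O(|\FF|^n)$ tuples $\mathbf y\in\cS(\FF)^n$.
\end{lemma}
\begin{proof}
We begin with a counting principle. Suppose that each $y$ has two labels, such that prescribing one leaves $O(|\FF|)$ choices for $y$ and prescribing both leaves $O(1)$. Consider the tuples in which each label of each $y_l$ lies in a set of size $O(1)$ determined by some other $y_{l'}$. There are $O(|\FF|^n)$ of them. Indeed, fix the $2n$ indices $l'$. In either the natural order or its reverse, at least $n$ of the $2n$ labels refer to an earlier index, and we choose the $y_l$ in that order.

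Next, suppose that $\cF$ has finite monodromy and is unramified on $\mathbb G_m$. By Jordan's theorem the monodromy group has an abelian normal subgroup of index $r\ll1$. For $p>r$ the corresponding cover of $\mathbb G_m$ is tame, so it is $w\mapsto w^r$. If $\cF$ is also unramified at $0$, then $r=1$ and $\cF$ is exceptional. Hence $\cF$ is ramified somewhere on $\mathbb A^1$, or $\mathfrak g\ne0$.

\emph{The case $\cX=\cS$.} We use the eigenlines as labels. It suffices to show that, in a degenerate tuple, each eigenline $z$ of $y_l$ is an eigenline of another $y_{l'}$. If $\cF$ is ramified on $\mathbb A^1$, this follows from Lemma \ref{lem:crit}(a) and (G1)--(G3). If not, restrict the isomorphism of Lemma \ref{lem:crit}(b) to the line $\{\operatorname{im}x=z\}$. There $\phi_l^*\cA$ is constant. As $\cA'$ is not constant, $\phi_{l'}$ must be constant on the line, and (G1) applies.

\emph{The case $\cX=\cS_1$.} Here $\phi_y(x(\mn[j]))=u+vj$. There are $O(|\FF|)$ points $y$ with $v=0$, and they contribute bounded constant factors to $T(\mathbf y)$. Removing them and decreasing $n$, we may assume that all $v_l\ne0$. Then $(u_l,v_l)$ determines $y_l$.

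If $\cF$ has two ramified points $s_1,s_2\in\mathbb A^1$, use Lemma \ref{lem:crit}(a) with the labels $\phi_y^{-1}(s_1)$ and $\phi_y^{-1}(s_2)$. If $\mathfrak g\ne0$, use Lemmas \ref{lem:crit}(b) and \ref{lem:stab} with the labels $u$ and $v$.

In the remaining case we may translate so that $\cF$ is unramified on $\mathbb G_m$. Its pullback under $w\mapsto w^r$ is a sum of conjugate characters of finite order, with bounded Swan conductors. A character of order divisible by $p^2$ has Swan conductor at least $p$ at $0$ or $\infty$. So the $p$-parts of these characters are $\mathcal L_{\psi(P(\zeta w))}$ with $\zeta^r=1$, for a Laurent polynomial $P$ with bounded exponents. If $P(w)=P_0(w^r)$ for a polynomial $P_0$, then $\cF\otimes\mathcal L_{\psi(-P_0)}$ is tame on $\mathbb G_m$, and $\cF$ is exceptional. Hence $P$ contains a monomial $w^m$ with $m/r\notin\Z_{\ge0}$.

Write $u_l+v_lj=v_l(j+z_l)$, and fix a root $(j+z)^{1/r}$ for each $z$ among the $z_l$. Over the field generated by these roots, $\bigotimes V_l$ is a sum of characters. If $\mathbf y$ is degenerate, one of them is trivial. Then for some $w_l$ with $w_l^r=v_l$, the function
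\[
\sum_l\pm P\big(w_l(j+z_l)^{1/r}\big)
\]
has the form $\Upsilon^p-\Upsilon$. Its poles have bounded order, so for large $p$ it is constant. In the expansion at $j=-z$, the terms with $z_l\ne z$ are power series in $j+z$. The coefficient of $(j+z)^{m/r}$ therefore gives $\sum_{l:\,z_l=z}\pm w_l^m=0$. For a block of $b$ indices with the same $z$ there are thus $|\FF|$ choices for $z$ and $O(|\FF|^{b-1})$ for the $v_l$. The total is $O(|\FF|^n)$.
\end{proof}

\subsection{Square-root cancellation}
For $\mathbf x\in\cX(\FF)^{2k}$ put
\[
\cC(\mathbf x;\FF)=\sum_{y\in\cS(\FF)}\prod_{i=1}^kt(\tr x_iy)\,\overline{t(\tr x_{k+i}y)}.
\]

\begin{proposition}\label{prop:strat}
Let $\cF$ be non-exceptional and let $k$ be even. For $i\le2k$ and $\mathbf x_{<i}\in\cX(\FF_p)^{i-1}$ there are proper closed sets $Z(\mathbf x_{<i})\subset\cX$ of bounded degree such that
\[
\cC(\mathbf x;\FF_p)\ll p\prod_{i:\ x_i\in Z(\mathbf x_{<i})}p^{4/k}.
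\]
\end{proposition}
\begin{proof}
We may assume that $p$ is large. Expand the $k$th power and exchange the sums. Lemma \ref{lem:degen} with $n=k$ gives
\begin{equation}\label{eq:moment}
\sum_{\mathbf x\in\cX(\FF)^{2k}}|\cC(\mathbf x;\FF)|^k=\sum_{\mathbf y\in\cS(\FF)^k}|T(\mathbf y)|^{2k}\ll|\FF|^{2k\dim\cX+k}.
\end{equation}

The function $\cC$ is the trace function of a complex $Rf_!\mathcal G$ on $\cX^{2k}$ of the kind described at the start of the section. Let $W$ be a connected component of a stratum that has an $\FF_p$-point, so that $W$ is geometrically connected. On $W$ we can write $\cC=\sum_jm_jt_j$. Here the $m_j$ are non-zero integers, the $t_j$ are trace functions of pairwise non-isomorphic irreducible lisse sheaves $\mathcal G_j$, pure of integral weights, and $\sum|m_j|\operatorname{rank}\mathcal G_j\ll1$. If all the weights are at most $2$, then $\cC\ll p$ on $W(\FF_p)$.

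Suppose that the largest weight is $w\ge3$. For $\FF=\FF_{p^\nu}$ and $\nu\to\infty$, the trace formula gives
\[
|\FF|^{-\dim W-w}\sum_{\mathbf x\in W(\FF)}|\cC(\mathbf x;\FF)|^2=\sum_{j,j'\text{ of weight }w}m_jm_{j'}\tr\big(\mathrm{Fr}^\nu\mid(\mathcal G_j\otimes\mathcal G_{j'}^\vee)_{\pi_1^{\mathrm{geom}}}\big)+o(1).
\]
The eigenvalues on the right have modulus one. By Schur's lemma the eigenvalue $1$ occurs once if $j=j'$ and not at all otherwise. The average over $\nu$ is therefore $\sum m_j^2\ge1$. By H\"older's inequality, the left side of \eqref{eq:moment} is $\gg|\FF|^{\dim W+3k/2}$ for infinitely many $\nu$. So $W$ has codimension at least $k/2$.

We have shown that $\cC\ll p$ outside a closed set $V$ of bounded degree and codimension at least $k/2$. Let $e_i$ be the codimension in $\cX^{2k-i}$ of the fibre of $V$ over $(x_1,\dots,x_i)$. Define $Z(\mathbf x_{<i})$ as the closure of the set of $x_i\in\cX(\overline\FF_p)$ with $e_i<e_{i-1}$. It is a proper subset by the theorem on the dimension of fibres. Its degree is bounded, because quantifier elimination in algebraically closed fields is uniform in the characteristic.

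If $\mathbf x\in V$, then $e_0\ge k/2$, $e_{2k}=0$ and $e_i\ge e_{i-1}-2$. So $x_i\in Z(\mathbf x_{<i})$ for at least $k/4$ indices, and the trivial bound $\cC\ll p^2$ suffices.
\end{proof}

Now let $q,t,h$ be as in Theorem \ref{thm:div}. Let $\Gamma=\Gamma_2(q,q)$, and let $\alpha(\tau)=t(had)$ for $\tau\in\Lambda$. The extension in Section \ref{sec:tech} is $\alpha(M)=t(ad)$, and $\|\alpha\|_\infty\ll q^\eps$. The map $\tau\mapsto y(\tau)$ is a bijection from $\Gamma\backslash\Lambda$ to $\prod_{p\mid q}\cS(\FF_p)$. By \eqref{eq:pairing}, $\cC_\alpha$ is the product over $p\mid q$ of the sums $\cC$ attached to $n\mapsto t(hn)$.

\begin{corollary}\label{cor:sum}
Let $k$ be even and let $\mathcal N\subset\Lambda$ be finite with $x(\mathcal N)\subset\cX$. Then
\[
\sum_{\boldsymbol\beta\in\mathcal N^{2k}}|\cC_\alpha(\boldsymbol\beta)|\ll q^{1+\eps}\,\Xi^{2k},\qquad\Xi=\sup_{(Z_p)}\sum_{r\mid q}r^{4/k}\,\#\{\beta\in\mathcal N:x(\beta)\in Z_p\text{ for all }p\mid r\},
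\]
where the $Z_p$ run over the proper closed subsets of $\cX$ over $\overline\FF_p$ of degree $O(1)$.
\end{corollary}
\begin{proof}
Apply Proposition \ref{prop:strat} at each $p\mid q$, and sum over $\beta_{2k},\beta_{2k-1},\dots,\beta_1$ in this order.
\end{proof}

\section{Small matrices on curves}\label{sec:escape}
For $\cX=\cS$ we need a bound for $\Xi$ in which the exponents do not depend on the degrees of the $Z_p$, since these degrees grow with $k$.

\begin{lemma}\label{lem:escape}
Let $r$ be square-free, and for $p\mid r$ let $Z_p$ be a proper closed subset of $\cS$ over $\overline\FF_p$ of degree at most $m$. For $Y\ge1$,
\[
\#\{\beta\in\Lambda\cap\B(Y):x(\beta)\in Z_p\text{ for all }p\mid r\}\ll_{m,\eps}r^\eps Y\big(r^{-1/6}+Y^{-1/48}\big).
\]
\end{lemma}
\begin{proof}
We may drop the primes $p\ll_m1$. At the cost of a factor $r^\eps$ we may assume that each $Z_p$ is irreducible and that $W_p=Z_p\cap\cS(\FF_p)$ is non-empty. Put $W=\prod W_p$.

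The group $\SL(\FF_p)$ acts transitively on $\cS(\FF_p)$ by conjugation, and $\#W_p\ll p$. So the stabiliser of $W_p$ is a proper subgroup. Its index is at least $p$, because $\SL(\FF_p)$ is generated by elements of order $p$. The same holds for the stabiliser of a point. By B\'ezout's theorem, two distinct translates of $W_p$ share $O(1)$ points.

Let $V\ge Y^{1/2}$, and let $N(V)$ count the pairs $\beta_1,\beta_2\in\Lambda\cap\B(V)$ with $x(\beta_1\beta_2)\in W$. By Cauchy--Schwarz,
\[
N(V)^2\ll V\sum_{\beta_1,\beta_1'}\#\{\beta_2:x(\beta_2)\in\beta_1^{-1}W\cap\beta_1'^{-1}W\}.
\]
Let $r_1$ be the product of the primes at which the two translates coincide, and let $r_2=r/r_1$. Given $\beta_1$ and $r_1$, the matrix $\beta_1'^{-1}$ lies in one coset of a congruence subgroup of index at least $r_1$. Then $\beta_2$ lies in $O(r^\eps)$ cosets of a congruence subgroup of index at least $r_2$. By \eqref{eq:coset},
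\[
N(V)^2\ll r^\eps V^4\sum_{r_1r_2=r}\big(r_1^{-1}+V^{-1/4}\big)\big(r_2^{-1}+V^{-1/4}\big).
\]
Hence $N(V)\ll r^\eps V^2\omega$, where $\omega=r^{-1/2}+Y^{-1/16}$. We may assume that $\omega<1$.

For each $\beta\in\B(Y)$, the set of $u$ such that $u$ and $u^{-1}\beta$ both lie in $\B(2\sqrt Y)$ contains a translate of $\B(2)$. Write $u=\beta_1g$ with $g\in\cD$, and $\beta=\beta_1\beta_2$. The count in the lemma is then
\[
\ll\int_{\cD}\#\{(\beta_1,\beta_2):\ \beta_1g,\,g^{-1}\beta_2\in\B(2\sqrt Y),\ x(\beta_1\beta_2)\in W\}\dd g.
\]
The range $g\notin\cD_H$ contributes $O(Y/H)$ by \eqref{eq:count}. The rest is $\ll N(O(H\sqrt Y))\ll r^\eps YH^2\omega$. Take $H=\omega^{-1/3}$.
\end{proof}

\section{Proofs of Proposition \ref{prop:explicit} and Theorem \ref{thm:div}}\label{sec:appl}
\begin{proof}[Proof of Proposition \ref{prop:explicit}]
Apply Theorem \ref{thm:main} with $\M=\Lambda$, $q_1=q_2=q$, $\alpha=t(ad)$ and $Y=q^{1/2k}$. We may assume that $q>2Y$. We have $\mathcal R(Y)\ll1$, and the main term is $O(Xq^{-1/2})$ by \eqref{eq:weak} with $n=1$. The substitution $u=g^{-1}\beta_1$, $g_i=\beta_1^{-1}\beta_i$ gives
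\[
\K_k(Y)=\int_{\cD}\ \sum_{\beta_1,\dots,\beta_{2k}\in\Lambda\cap g\B(2Y)}|\cC_\alpha(\boldsymbol\beta)|\dd g.
\]
By \eqref{eq:weak}, Lemma \ref{lem:crit}(a) and (G3), we have $\cC_\alpha\ll q^{3/2}$ unless each $x(\beta_i)$ has the same eigenlines as another $x(\beta_j)$. In that case $\beta_i^{-1}\beta_j$ is diagonal or antidiagonal modulo $q$. Its entries are at most $2Y<q$ in size, so it is one of four matrices. By \eqref{eq:count} there are $O(Y^k)$ such tuples. Hence $\K_k(Y)\ll q^2Y^k+q^{3/2}Y^{2k}\ll q^{3/2}Y^{2k}$, and the proposition follows.
\end{proof}

Theorem \ref{thm:div} will follow from a bound for a single box.

\begin{proposition}\label{prop:box}
Let $q,t,\eta,X,h$ be as in Theorem \ref{thm:div}, and put $\kappa=\eta/10^4$. Let $f\in C^7_\delta(A,C,D)$ with $1/2\le C\le D\le A$ and $AD=X$. Then
\[
S:=\sum_{ad-bc=h}f(a,c,d)\,t(ad)\ll_{\mathbf c,\eta,\eps}\delta^{-7}X^{1+\eps}q^{-\kappa^2/5}.
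\]
\end{proposition}
\begin{proof}
Put $E=q^\kappa$, and let $k$ be the least even integer with $k\ge4/\kappa$. Then $q^{4/k}\le E$ and $k\le5/\kappa$. It suffices to show that $S\ll\delta^{-7}X^{1+\eps}E^{-1/k}$. The sum has $O(X^{1+\eps})$ terms.

\emph{Case 1: $D\le q^{\eta/4}$.} For fixed $c,d$, the product $ad$ runs through at most one residue class modulo $m=\operatorname{lcm}(c,d)\ll q^{\eta/2}$, with a weight of total variation $O(1/\delta)$. By Deligne's bound at the primes $p\nmid m$, the mean of $t$ on this class is $O(q^\eps(q/m)^{-1/2})$. Splitting into complete periods gives
\[
S\ll\delta^{-1}q^\eps\sum_{c,d}\Big(\frac X{mq^{1/4}}+q\Big)\ll\delta^{-1}X^{1+\eps}q^{-\eta/4}.
\]

\emph{Case 2: $D\ge E^2C$.} Right multiplication by $\mn[j]$ permutes the matrices of determinant $h$ and sends $d$ to $d+jc$. Let $\mathcal N=\{\mn[j]:0\le j<E\}$. These shifts change $f$ by $O(1/(\delta E))$. Averaging over them and using \eqref{eq:pairing}, we get
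\[
S\ll\frac1E\sum_{\tau\in\Gamma\backslash\Lambda}\nu(\tau)\Big|\sum_{\beta\in\mathcal N}\alpha(\tau\beta)\Big|+\frac{X^{1+\eps}}{\delta E},
\]
where $\nu(\tau)$ counts the $M$ of determinant $h$ in the support of $f$ with $y(M)\equiv y(\tau)$ modulo $q$.

This congruence places each row of $M$ in a given lattice of index $q$. Write $(c,d)=r(c',d')$ with $(c',d')$ primitive, so that $r\mid h$ and $r\le2C$. There are $O(1+CD/(r^2q))$ choices for the primitive lattice vector $(c',d')$. The determinant fixes $(a,b)$ up to multiples of $(c',d')$. Since the rows are independent modulo each $p\mid q$, the congruence fixes it up to multiples of $q(c',d')$. This leaves $O(1+Ar/(Cq))$ choices. Therefore
\[
\nu(\tau)\ll X^\eps\Big(1+\frac{CD}q+\frac Aq+\frac X{q^2}\Big)\ll\frac{X^{1+\eps}}{qE^2}.
\]
In Corollary \ref{cor:sum} with $\cX=\cS_1$ each $Z_p$ has $O(1)$ points, so
\[
\Xi\ll q^\eps\sum_{r\mid q}r^{4/k}(E/r+1)\ll q^\eps E.
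\]
As $\sum_\tau\nu(\tau)\ll X^{1+\eps}$, H\"older's inequality bounds the first term in our estimate for $S$ by
\[
\frac{X^{1-\frac1{2k}+\eps}}E\Big(\frac X{qE^2}\cdot qE^{2k}\Big)^{\frac1{2k}}=X^{1+\eps}E^{-1/k}.
\]

\emph{Case 3: $q^{\eta/4}<D<E^2C$.} Apply Theorem \ref{thm:tech} with $q_1=q_2=q$, $Y=q^{\eta/8}=E^{1250}$ and $H=E^6$. Since $X\ge qY^2$ and $CD\gg Y^2$, it gives
\[
S\ll\delta^{-7}X^{1+\eps}\bigg\{\Big(\frac{\K_k(Y,H)}{qY^{2k+1}}\Big)^{\frac1{2k}}+\frac1E\bigg\}.
\]
Let $g\in\cD_H$ and $\mathcal N=\Lambda\cap g\B(2Y)\ma[C/D]$. Then
\[
\mathcal N\subseteq\ma[y]\B(O(Y))\ma[C/D]\subseteq\B(O(E^8Y)).
\]
The first inclusion shows that $|ad|,|bc|\ll Y$ on $\mathcal N$, so $O(Y^{1+\eps})$ of its elements have no zero entry. By the second, $O(E^4Y^{1/2})$ have a zero entry. Hence $\#\mathcal N\ll Y^{1+\eps}$. Combining this with Lemma \ref{lem:escape}, we get for $\cX=\cS$
\[
\Xi\ll q^\eps Y\sum_{r\mid q}r^{4/k}\Big(\min\{1,E^8r^{-1/6}\}+E^8Y^{-1/48}\Big)\ll q^\eps YE^{192/k}.
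\]
Here we used $\min\{1,z\}\le z^{24/k}$ and $E^9\le Y^{1/48}$. Corollary \ref{cor:sum} now gives $\K_k(Y,H)\ll q^{1+\eps}Y^{2k}E^{384}$. This suffices, since $E^{384}/Y\le E^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:div}]
We may assume that $q$ is large in terms of $\eta$. Put $\delta=q^{-\eta^2/10^{11}}$, and write $n=bc$ and $n+h=ad$. Smooth the condition $bc\le X$ over an interval of length $\delta X$. Insert smooth dyadic partitions of unity in $a,b,c,d$, with sizes $A,B,C,D\ge1/2$, and discard the boxes with $BC<\delta X$. These steps cost $O(\delta X^{1+\eps})$. In each of the $O(X^\eps)$ remaining non-empty boxes,
\[
AD\asymp BC\ll X\qquad\text{and}\qquad\min\{AD,BC\}\ge Xq^{-\eta/2}.
\]

The equation $ad-bc=h$ is preserved by $a\leftrightarrow d$, by $b\leftrightarrow c$, and by $(a,b,c,d)\mapsto(-c,-d,a,b)$. So we may assume that $C\le D\le A$. The periodic weight becomes $t(ad-h)$ or $t(-ad)$, which is a non-exceptional trace function of $ad$ with the same conductor. After substituting $b=(ad-h)/c$, the smooth weight is a bounded multiple of a function in $C^7_\delta(A,C,D)$. Proposition \ref{prop:box}, with $AD$ and $\eta/2$ in place of $X$ and $\eta$, bounds the contribution of the box by
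\[
\delta^{-7}X^{1+\eps}q^{-\eta^2/(2\cdot10^9)}\le\delta X^{1+\eps}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{BP} V. Blomer and A. Pascadi. Bilinear forms with Kloosterman sums via quadratic characters. arXiv:2607.24311.
\bibitem{BGS} J. Bourgain, A. Gamburd and P. Sarnak. Affine linear sieve, expanders, and sum-product. \emph{Invent. Math.} 179 (2010), 559--644.
\bibitem{BK} J. Bourgain and A. Kontorovich. On Zaremba's conjecture. \emph{Ann. of Math.} 180 (2014), 137--196.
\bibitem{Bu} D. A. Burgess. On character sums and primitive roots. \emph{Proc. London Math. Soc.} 12 (1962), 179--192.
\bibitem{CHH} M. Cowling, U. Haagerup and R. Howe. Almost $L^2$ matrix coefficients. \emph{J. Reine Angew. Math.} 387 (1988), 97--110.
\bibitem{De} P. Deligne. La conjecture de Weil, II. \emph{Publ. Math. IH\'ES} 52 (1980), 137--252.
\bibitem{DI} J.-M. Deshouillers and H. Iwaniec. Kloosterman sums and Fourier coefficients of cusp forms. \emph{Invent. Math.} 70 (1982), 219--288.
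\bibitem{FKMS} \'E. Fouvry, E. Kowalski, Ph. Michel and W. Sawin. Bilinear forms with trace functions. arXiv:2511.09459.
\bibitem{GM1} L. Grimmelt and J. Merikoski. Twisted correlations of the divisor function via discrete averages of $\SL(\R)$ Poincar\'e series. arXiv:2404.08502.
\bibitem{GM2} L. Grimmelt and J. Merikoski. Weighted averages of $\SL(\R)$ automorphic kernel, Part I: non-oscillatory functions. arXiv:2505.00489.
\bibitem{Ka} N. M. Katz. \emph{Exponential sums and differential equations}. Ann. of Math. Studies 124, Princeton University Press, 1990.
\bibitem{KS} H. Kim and P. Sarnak. Refined estimates towards the Ramanujan and Selberg conjectures. Appendix 2 to H. Kim, \emph{J. Amer. Math. Soc.} 16 (2003), 139--183.
\bibitem{LP} M. Larsen and R. Pink. Finite subgroups of algebraic groups. \emph{J. Amer. Math. Soc.} 24 (2011), 1105--1158.
\bibitem{Pa} A. Pascadi. Large sieve inequalities for exceptional Maass forms and the greatest prime factor of $n^2+1$. arXiv:2404.04239.
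\bibitem{QST} W. Sawin, A. Forey, J. Fres\'an and E. Kowalski. Quantitative sheaf theory. \emph{J. Amer. Math. Soc.} 36 (2023), 653--726.
\bibitem{Sh} Y. Shalom. Rigidity, unitary representations of semisimple groups, and fundamental groups of manifolds with rank one transformation group. \emph{Ann. of Math.} 152 (2000), 113--182.
\bibitem{Xu} J. Xu. Stratification for multiplicative character sums. \emph{Int. Math. Res. Not.} 2020, 2881--2917.
\end{thebibliography}
\end{document}
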